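\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\gr}{\gamma_R}
\newcommand{\gi}{\gamma_I}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\bf E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cW}{{\cal W}}
\newcommand{\wh}{\widehat}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\weak}{\rightharpoonup}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A pathwise proof of averaging for weakly nonlinear stochastic CGL equations.}
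\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the damped and driven Schr\"odinger equation on a torus,
$$
u_t+i(-\Delta+V(x))u=\nu\big(\Delta u-\gr|u|^{2p}u-i\gi|u|^{2q}u\big)+\sqrt\nu\,\eta(t,x),
$$
with a nonresonant potential. Kuksin showed that, as $\nu\to0$, the actions of its solutions
for $t\le\nu^{-1}T$ and its stationary measures are described by effective equations in which the
Hamiltonian term is absent. We give a short proof of both results. In the interaction
representation the noise is a Gaussian process whose limit is read off from its covariance, and the
remaining averaging is deterministic. The Hamiltonian term is then removed by one explicit rotation.
The finite-time result needs no a-priori estimates for the perturbed equation, and the stationary
result needs only the balance of the $L_2$-norm.
\end{abstract}

\tableofcontents

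\section{Introduction}\label{s1}
In \cite{K13} Kuksin carried the method of effective equations, developed in \cite{KP08,K10} for the
damped and driven KdV, over to perturbations of a linear Schr\"odinger equation. The aim of this note is
to prove the two main theorems of \cite{K13} by a more elementary argument.

In the slow time $\tau=\nu t$ the equation in question is
\begin{equation}\label{cgl}
\begin{split}
&\dot u+i\nu^{-1}Au=P(u)+\dot W,\qquad A=-\Delta+V(x),\quad x\in\T^d,\\
&P(u)=\vk\Delta u-\alpha u-\gr f_p(|u|^2)u-i\gi f_q(|u|^2)u .
\end{split}
\end{equation}
Here $V\ge1$, $\vk>0$, the numbers $\alpha,\gr,\gi,p,q$ are non-negative, and $\alpha+\gr>0$. The
functions $f_p,f_q\ge0$ are smooth on $[0,\infty)$ and equal $t^p$, $t^q$ for $t\ge1$. The noise is
$W=\sum_j b_j\beta_j(\tau)e_j(x)$, where $b_j\in\R$, $\{e_j\}$ is the real trigonometric basis, and the
$\beta_j$ are independent standard complex Wiener processes, $\E|\beta_j(1)|^2=2$. As in \cite{K13}, we
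also admit the {\it odd case}: $d=1$, $u$ is odd, $V\ge0$ is even, $\{e_j\}$ is the sine basis, and
$\alpha+\gr$ may vanish.

Let $\{\psi_k\}$ be a real orthonormal eigenbasis of $A$, with eigenvalues
$\Lambda=(\la_1,\la_2,\dots)$, $\la_k\ge1$. Throughout, $V$ is {\it nonresonant}:
$\ell\cdot\Lambda\ne0$ for each non-zero integer vector $\ell$ of finite support. We identify a function
$u=\sum u_k\psi_k$ with its sequence of coefficients, and denote by $h^\rho$ the space with the norm
$\|u\|_\rho^2=\sum\la_k^\rho|u_k|^2$. Put
$$
\Psi_{kj}=\int\psi_ke_j\,dx,\qquad Y_k=\Big(\sum_jb_j^2\Psi_{kj}^2\Big)^{1/2},\qquad
B_\rho=\sum_k\la_k^\rho Y_k^2 .
$$
We fix $r>d/2$ and assume that $B_r<\infty$ and $V\in C^N$ with an integer $N\ge r$. For $|\rho|\le r$
the space $h^\rho$ is then the usual Sobolev space. The actions and angles of $u$ are
$I_k=\frac12|u_k|^2$ and $\vp_k=\mathop{\rm Arg}u_k$. The map $u\mapsto I(u)$ is continuous from $h^\rho$
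to the space $h^\rho_I$ with the norm $2\sum\la_k^\rho|I_k|$.

There are two problems, both concerning the limit $\nu\to0$.
\smallskip

\noindent Q1. Find the limiting law of the actions of a solution on a segment $0\le\tau\le T$.

\noindent Q2. Find the limit of the stationary measures of \eqref{cgl}.
\smallskip

For $\theta\in\T^\infty$ let $\Phi_\theta$ be the rotation $(u_k)\mapsto(e^{i\theta_k}u_k)$. For a vector
field $F$ set
$$
F^\theta=\Phi_\theta\circ F\circ\Phi_{-\theta},\qquad \wh F=\int_{\T^\infty}F^\theta\,d\theta,
$$
where $d\theta$ is the Haar probability measure. Let $R$ be the average, in this sense, of the field $P$
with its Hamiltonian term $-i\gi f_q(|u|^2)u$ deleted. The {\it effective equations} are
\begin{equation}\label{eff}
dv_k=R_k(v)\,d\tau+Y_k\,d\beta_k,\qquad k\ge1 .
\end{equation}
The {\it averaged equations} for the actions are
\begin{equation}\label{avI}
dI_k=\big(v_k\cdot\wh P_k(v)+Y_k^2\big)\,d\tau+Y_k\sqrt{2I_k}\,d\beta'_k,\qquad k\ge1,
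\end{equation}
with independent real Wiener processes $\beta'_k$. Here $v_k\cdot\wh P_k(v)$ is the mean of
$v_k\cdot P_k(v)$ over the angles, so it depends only on $I=I(v)$.

\begin{theorem}\label{tA}
Let $u_0\in h^r$ and $T>0$.

(i) Equations \eqref{eff} have a solution $v(\tau)\in h^r$, $\tau\ge0$, with $v(0)=u_0$. It is unique
both pathwise and in law, its actions are a weak solution of \eqref{avI}, and for all $n\ge1$
\begin{equation}\label{est}
\E\sup_{\tau\le T}\|v\|_r^{2n}\le C_{n,T}(1+\|u_0\|_r^{2n}),\quad
\vk\,\E\int_0^T\|v\|_{r+1}^2\,d\tau\le C_T(1+\|u_0\|_r^2).
\end{equation}

(ii) Let $u^\nu$ be the maximal solution of \eqref{cgl} in $h^r$ with $u^\nu(0)=u_0$. As $\nu\to0$, the
probability that it exists on $[0,T]$ tends to one, and
$$
\cD\big(I(u^\nu(\cdot))\big)\weak\cD\big(I(v(\cdot))\big)\quad\text{in}\quad C([0,T];h^r_I).
$$
\end{theorem}

No restriction on $p,q,d$ is imposed here. For Q2 we assume, as in \cite{K13}, that
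\begin{equation}\label{sub}
b_j\ne0\quad\forall\,j,\qquad\qquad (d-2)\max(p,q)<2 .
\end{equation}

\begin{theorem}\label{tB}
Assume \eqref{sub}. For $0<\nu\le1$ let $u^\nu$ be any stationary solution of \eqref{cgl} in $h^r$,
$\cD u^\nu(\tau)\equiv\mu^\nu$. Then \eqref{eff} has a unique stationary measure $m$ in $h^r$, and
$dm=m_I(dI)\times d\vp$ in the action-angle variables. If $v$ is the corresponding stationary solution,
then, as $\nu\to0$, for each $T$
$$
\mu^\nu\weak m\ \text{ in }h^r,\qquad
\cD\big(I(u^\nu(\cdot))\big)\weak\cD\big(I(v(\cdot))\big)\ \text{ in }C([0,T];h^r_I).
$$
\end{theorem}

The existence of $\mu^\nu$ for a fixed $\nu$ belongs to the setting of the problem, here as in
\cite{K13}. Its uniqueness is not needed. When \eqref{cgl} is mixing in $h^r$, the theorem gives the double
limit $\lim_{\nu\to0}\lim_{\tau\to\infty}\cD u(\tau)=m$ for every solution $u$.
\medskip

\noindent{\bf Earlier proofs.} The proof in \cite{K13} averages the singular action-angle equations by
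Khasminskii's method. It has to bound the time spent near the sets $\{I_k=0\}$, solve a martingale
problem, and lift the limit to a solution of \eqref{eff} by a construction from \cite{K10}.
Kuksin and Maiocchi \cite{KM} and Huang, Kuksin and Maiocchi \cite{HKM} avoid the angles by using the
interaction representation; see \cite{HK1} for an exposition in finite dimensions and \cite{HK2} for
convergence uniform in time. These works allow resonances. They obtain compactness from moment bounds
on $u^\nu$ and identify the limit by Khasminskii's partition of the time axis. Their effective equation
retains the Hamiltonian term. In finite dimensions Guo, Kuksin and Liu \cite{GKL} show that this term may
be dropped, for uniformly elliptic and possibly multiplicative noise. They glue solutions along stopping
times near $\{I_k=0\}$ and pass to one more limit.
\medskip

\noindent{\bf The present proof.} We keep the interaction representation and make full use of the fact
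that the noise is additive. Theorem~\ref{tA} follows from three observations.

1) Rotation does not change the law of any single component of the noise, and it decorrelates different
components. So the rotated noise converges in law (Lemma~\ref{l.noise}).

2) The solution is a deterministic function of the noise, and these functions converge. The oscillating
field has to be averaged only along one fixed curve, the limiting one (Proposition~\ref{p.det}).

3) The $k$-th component of the averaged nonlinearity is $(c_k+i\omega_k)v_k$, with real $c_k,\omega_k$
and $c_k$ bounded above (Lemma~\ref{l.diag}). The rotation by the angles $-\int\omega_k\,d\tau$ removes
the Hamiltonian part, and the bound on $c_k$ controls each mode separately.

Theorem~\ref{tB} is deduced from the same convergence, because a rotation-invariant measure is
determined by the law of its actions. Lemmas~\ref{l.tight} and \ref{l.smooth} and the auxiliary space
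$h^s$ serve only to make the argument independent of higher-order a-priori estimates. A reader who grants
the tightness of $\{\mu^\nu\}$ in $h^r$ may skip them. Section~\ref{s6} treats the case $\vk=0$.

Several ingredients are borrowed. The pathwise treatment of additive noise is classical \cite{DZ}. So is
the view of averaging as continuous dependence on a parameter; see \cite{KK55} and
\cite[Section~3.4]{Hen}. The monotonicity of the effective drift and the orthogonality of the averaged
Hamiltonian field to each $v_k$ were noticed in \cite{K13}, and random rotations of the modes appear in
\cite{K10,GKL}. Lemma~\ref{l.uniq} is the asymptotic coupling argument of \cite{Hai,GMR}.
Lemma~\ref{l.smooth} combines nonlinear interpolation \cite{Tar} with a time-dependent weight, as in
\cite{FT}. The proofs below rely on no statement from these papers. Besides the facts recalled in
Section~\ref{s2.1}, they use only textbook probability and ergodic theory.
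\medskip

\noindent{\it Agreements.} A solution in $h^\rho$ is an adapted process with continuous paths in
$h^\rho$ which satisfies its equation coordinate by coordinate. Its initial value is thus independent of
the noise. When we speak of the law of a solution on $[0,T]$, paths which blow up are replaced by zero.

\noindent{\it Notations.} $\cD\xi$ is the law of $\xi$, $\weak$ is weak convergence, and $f\circ\mu$ is
the image of a measure $\mu$. We write $z\cdot z'=\Re z\bar z'$ and $\lan u,u'\ran=\sum u_k\cdot u'_k$. By
$\Pi_n$ we denote the projection on the first $n$ modes. The torus $\T^\infty$ carries the product topology,
in which it is compact and acts continuously on each $h^\rho$.

\section{Preliminaries}\label{s2}
\subsection{The nonlinearity.}\label{s2.1}
Write $P=-\vk A+F$ and $F=G+iH$, where
$$
G(u)=\big(\vk V-\alpha-\gr f_p(|u|^2)\big)u,\qquad H(u)=-\gi f_q(|u|^2)u .
$$
Then $R=-\vk A+\wh G$. The phase space is $h=h^\rho$, where $(\rho,\sigma)$ is one of the following two
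pairs. In both cases $0\le\sigma<2$, and
\begin{equation}\label{lip}
G,H:h^\rho\to h^{\rho-\sigma}\quad\text{are Lipschitz on bounded sets.}
\end{equation}

(a) $(\rho,\sigma)=(r,0)$. Then \eqref{lip} holds because, for $r>d/2$, composition with a smooth function
is Lipschitz on bounded sets of $H^r(\T^d)$ \cite[Section~5.5.3]{RS}, and multiplication by $V$ is bounded
there. Only this case is needed for Theorem~\ref{tA}.

(b) $(\rho,\sigma)=(s,2s)$, where $s=dl/(2l+2)$, $l=\max(p,q)$, and \eqref{sub} is assumed. Then $s<1$,
$s<d/2<r$, and $h^s\subset L_{2l+2}$ by Sobolev's embedding. By H\"older's inequality $G$ and $H$ are
Lipschitz from bounded sets of $L_{2l+2}$ to the dual space $L_{(2l+2)/(2l+1)}$. This gives \eqref{lip}.

Rotations are isometries, so the fields $F^\theta,\wh F,\wh G,\wh H$ satisfy \eqref{lip}, uniformly in
$\theta$. We also have
\begin{equation}\label{heat}
\|e^{-\vk tA}g\|_\rho\le Ct^{-\sigma/2}\|g\|_{\rho-\sigma},\qquad t>0 .
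\end{equation}
Hence the usual local theory applies (the contraction principle, see \cite[Section~3.3]{Hen}). Let
$\cF:[0,T]\times h\to h^{\rho-\sigma}$ be continuous and satisfy \eqref{lip} uniformly in time, and let
$z\in C([0,T];h)$. Then the equation
\begin{equation}\label{mild}
a(\tau)=z(\tau)+\int_0^\tau e^{-\vk(\tau-t)A}\cF(t,a(t))\,dt
\end{equation}
has a unique maximal solution. This solution is a measurable non-anticipating function of $z$, and it
either exists on $[0,T]$ or is unbounded.

The Jacobi matrix of the map $z\mapsto f_p(|z|^2)z$ of $\R^2$ is symmetric. Its eigenvalues $f_p(t)$ and
$f_p(t)+2tf_p'(t)$, $t=|z|^2$, are bounded below. So there is $K\ge0$ such that
$\lan G(u)-G(u'),u-u'\ran\le K\|u-u'\|_0^2$. Averaging, we get
\begin{equation}\label{mon}
\lan\wh G(v)-\wh G(v'),v-v'\ran\le K\|v-v'\|_0^2,\qquad v,v'\in h .
\end{equation}

\begin{lemma}\label{l.diag}
The fields $\wh G$ and $\wh H$ commute with rotations, and
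$$
\wh G_k(v)=c_k(v)v_k,\qquad \wh H_k(v)=\omega_k(v)v_k .
$$
For each $k$ the functions $c_k,\omega_k$ are real, Borel, and bounded on bounded subsets of $h$.
Moreover, $c_k\le K$.
\end{lemma}
\begin{proof}
The field $\wh G$ commutes with rotations because $d\theta$ is translation invariant. It commutes with
complex conjugation because $G$ does, the $\psi_k$ are real, and $d\theta$ is even. Let $v'$ be $v$ with
its $k$-th coordinate replaced by zero. Rotations of this coordinate fix $v'$, so $\wh G_k(v')=0$.

Put $c_k(v)=\wh G_k(v)/v_k$ if $v_k\ne0$, and $c_k(v)=0$ otherwise. This function is rotation invariant.
So it equals its value at the real vector $(|v_1|,|v_2|,\dots)$, which is real. Applying \eqref{lip} and
\eqref{mon} to the pair $v,v'$, we see that $c_k$ is bounded on bounded sets and that $c_k\le K$. The
argument for $\omega_k$ is the same, without the last step.
\end{proof}

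\subsection{A scalar inequality.}
\begin{lemma}\label{l.scal}
Let $c(t)\le K$ be a real bounded measurable function, where $K\ge0$. Let $\la\ge0$, and let $y,w$ be
continuous complex functions such that $y(t)=y(0)+\int_0^t(c-\la)y\,dt'+w(t)$ on $[0,\tau]$. Then
$$
|y(\tau)|\le e^{K\tau}\Big(e^{-\la\tau}|y(0)|+2\sup_{[0,\tau]}|w|\Big).
$$
\end{lemma}
\begin{proof}
Put $U(t)=\exp\int_t^\tau(c-\la)\,dt'$. Then $(U(y-w))'=-U'w$, so
$$
y(\tau)=U(0)y(0)+w(\tau)-\int_0^\tau U'w\,dt .
$$
We have $U(0)\le e^{(K-\la)\tau}$ and $U'\ge-Ke^{K(\tau-t)}$. Hence
$\int|U'|=\int U'+2\int(U')_-\le1+2(e^{K\tau}-1)$, and the estimate follows.
\end{proof}

Let $\cW$ be the separable Banach space of sequences $w=(w_k)$ of continuous complex functions on $[0,T]$
with $w_k(0)=0$ and
$$
|w|_\cW^2=\sum_k\la_k^r\sup_{[0,T]}|w_k|^2<\infty .
$$
For $w\in\cW$ let $z=Zw$ solve the equations $z_k(\tau)=-\vk\la_k\int_0^\tau z_k\,dt+w_k(\tau)$. The lemma
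with $c=K=0$ gives $\sup|z_k|\le2\sup|w_k|$. So $Z:\cW\to C([0,T];h^r)$ is a bounded linear operator.

\subsection{The noise.}
The coordinates of $W$ are $W_k=\sum_j\Psi_{kj}b_j\beta_j$. Define
$$
W^\nu_k(\tau)=\int_0^\tau e^{i\la_kt/\nu}\,dW_k(t),\qquad W^0_k(\tau)=Y_k\beta_k(\tau).
$$

\begin{lemma}\label{l.noise}
$\cD W^\nu\weak\cD W^0$ in $\cW$ as $\nu\to0$.
\end{lemma}
\begin{proof}
For $\nu>0$ the process $W^\nu$ is centred Gaussian, $\E W_k^\nu(\tau)W_l^\nu(\tau')=0$, and
$$
\E W_k^\nu(\tau)\overline{W_l^\nu(\tau')}
=2\sum_jb_j^2\Psi_{kj}\Psi_{lj}\int_0^{\tau\wedge\tau'}e^{i(\la_k-\la_l)t/\nu}\,dt .
$$
Taking $k=l$ we see that each component $W^\nu_k$ has the same law as $W_k^0$. So the laws of $\Pi_nW^\nu$
are tight. For $k\ne l$ the covariance is $O(\nu)$, since $\la_k\ne\la_l$. Therefore
$\cD\,\Pi_nW^\nu\weak\cD\,\Pi_nW^0$ for each $n$. Finally, by Doob's inequality,
$$
\E|W^\nu-\Pi_nW^\nu|_\cW^2\le8T\sum_{k>n}\la_k^rY_k^2\qquad\forall\,\nu\ge0,
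$$
and the right-hand side tends to zero as $n\to\infty$.
\end{proof}

\section{Deterministic averaging}\label{s3}
\subsection{The interaction representation.}
Let $u^\nu$ solve \eqref{cgl}, and put $a^\nu(\tau)=\Phi_{\tau\Lambda/\nu}u^\nu(\tau)$. Then
$I(a^\nu)=I(u^\nu)$ and
$$
da^\nu=\big(-\vk Aa^\nu+F^{\tau\Lambda/\nu}(a^\nu)\big)\,d\tau+dW^\nu .
$$
By variation of constants in each coordinate, this is equivalent to the equation
\begin{equation}\label{a}
a=e^{-\vk\tau A}\xi+Zw+\cK_\nu(a)
\end{equation}
with the {\it data} $(\xi,w)=(u^\nu(0),W^\nu)$, where
$$
\cK_\nu(a)(\tau)=\int_0^\tau e^{-\vk(\tau-t)A}F^{t\Lambda/\nu}(a(t))\,dt .
$$
For $\nu=0$ we define $\cK_0$ by the same formula with $\wh F$ in place of $F^{t\Lambda/\nu}$. Equation
\eqref{a} has the form \eqref{mild} for each $\nu\ge0$. In the rest of this section the data are non-random.

\subsection{The convergence.}
\begin{lemma}\label{l.weyl}
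If $a\in C([0,T];h)$, then $\cK_\nu(a)\to\cK_0(a)$ in $C([0,T];h)$ as $\nu\to0$.
\end{lemma}
\begin{proof}
For every continuous function $g:[0,T]\times\T^\infty\to\C$ we have, uniformly in $\tau\le T$,
\begin{equation}\label{weyl}
\int_0^\tau g(t,t\Lambda/\nu)\,dt\to\int_0^\tau\!\!\int_{\T^\infty}g(t,\theta)\,d\theta\,dt .
\end{equation}
Indeed, by the Stone--Weierstrass theorem it suffices to take $g=e^{jt+i\ell\cdot\theta}$ with an integer
$j\ge0$ and a finite integer vector $\ell$. If $\ell=0$, the two sides coincide. Otherwise the right side
vanishes and the left side is $O(\nu)$, as $\ell\cdot\Lambda\ne0$.

The choice $g=e^{\vk\la_kt}F^\theta_k(a(t))$ shows that each coordinate of $\cK_\nu(a)$ converges uniformly.
The set $\{F^\theta(a(t))\}$ is compact in $h^{\rho-\sigma}$, being a continuous image of
$[0,T]\times\T^\infty$. So $1-\Pi_n$ tends to zero uniformly on it. By \eqref{heat},
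$(1-\Pi_n)\cK_\nu(a)\to0$ in $C([0,T];h)$ as $n\to\infty$, uniformly in $\nu\ge0$.
\end{proof}

\begin{proposition}\label{p.det}
Let $(\xi^\nu,w^\nu)\to(\xi,w)$ in $h\times\cW$ along a sequence $\nu\to0$. Assume that \eqref{a}$_{\nu=0}$
with the data $(\xi,w)$ has a solution $a\in C([0,T];h)$. Then for small $\nu$ the solution $a^\nu$ of
\eqref{a} with the data $(\xi^\nu,w^\nu)$ exists on $[0,T]$, and $a^\nu\to a$ in $C([0,T];h)$.
\end{proposition}
\begin{proof}
The difference $y=a^\nu-a$ satisfies
\begin{equation}\label{y}
y=e^{-\vk\tau A}(\xi^\nu-\xi)+\delta^\nu+\big[\cK_\nu(a+y)-\cK_\nu(a)\big],
\end{equation}
where $\delta^\nu=Z(w^\nu-w)+\cK_\nu(a)-\cK_0(a)$ tends to zero in $C([0,T];h)$ by Lemma~\ref{l.weyl}. Put
$\chi(\tau)=\|y(\tau)\|_\rho$. As long as $\chi\le1$, relations \eqref{lip} and \eqref{heat} give
\begin{equation}\label{gron}
\chi(\tau)\le\e_\nu+C\int_0^\tau(\tau-t)^{-\sigma/2}\chi(t)\,dt,\qquad\e_\nu\to0,
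\end{equation}
with $C$ independent of $\nu$. Choose $M$ so that $C\int_0^\infty t^{-\sigma/2}e^{-Mt}dt\le\frac12$.
Multiplying \eqref{gron} by $e^{-M\tau}$ and taking the supremum, we get $\chi\le2e^{MT}\e_\nu$. For small
$\nu$ this is less than one. So the continuous function $\chi$ never reaches one, the solution does not blow
up, and the bound holds on $[0,T]$.
\end{proof}

\section{Effective equations and the limit of the actions}\label{s4}
\subsection{Solutions of the effective equations.}\label{s4.1}
For $(\xi,w)\in h\times\cW$ consider the equation
$$
v(\tau)=\xi+\int_0^\tau R(v)\,dt+w(\tau).
$$
It is equivalent to one of the form \eqref{mild}. By Lemma~\ref{l.diag}, $R_k(v)=(c_k(v)-\vk\la_k)v_k$. So
Lemma~\ref{l.scal} applies to each coordinate of the maximal solution:
\begin{equation}\label{mode}
|v_k(\tau)|\le e^{K\tau}\Big(e^{-\vk\la_k\tau}|\xi_k|+2\sup_{[0,\tau]}|w_k|\Big),\qquad k\ge1 .
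\end{equation}
Hence $\|v(\tau)\|_\rho\le e^{KT}(\|\xi\|_\rho+2|w|_\cW)$, and the solution is global. Denote it by
$S(\xi,w)$. The solutions of \eqref{eff} are exactly the processes $S(v(0),W^0)$, so they are unique
pathwise and in law. Since $R$ commutes with rotations and $\cD\Phi_\theta W^0=\cD W^0$, we also have:
\begin{equation}\label{rot}
\text{if $\cD v(0)$ is rotation invariant, then so is $\cD v(\tau)$ for all $\tau$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tA}\,(i)]
Existence and uniqueness have just been shown. The first estimate in \eqref{est} follows from \eqref{mode},
since the norm of the Gaussian vector $W^0\in\cW$ has all moments. By It\^o's formula,
$$
dI_k=\big(v_k\cdot R_k(v)+Y_k^2\big)\,d\tau+Y_k\,v_k\cdot d\beta_k .
$$
Here $v_k\cdot R_k(v)\le(K-\vk\la_k)|v_k|^2$. Taking expectations and summing with the weights $\la_k^r$,
we get the second estimate. Next, $\wh P_k(v)-R_k(v)=i\omega_k(v)v_k$ is orthogonal to $v_k$. Also
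$v_k\cdot d\beta_k=\sqrt{2I_k}\,d\beta'_k$, where $\beta'_k=\int e^{i\vp_k}\cdot d\beta_k$ (with $\vp_k=0$
if $v_k=0$). By L\'evy's theorem the $\beta'_k$ are independent real Wiener processes. So $I(v)$ solves
\eqref{avI}.
\end{proof}

\subsection{Removing the Hamiltonian term.}
\begin{lemma}\label{l.gauge}
Let $\xi\in h$ be a random vector independent of $W^0$. Then the solution $a$ of \eqref{a}$_{\nu=0}$ with
the data $(\xi,W^0)$ exists on $[0,T]$ a.s., and $I(a(\cdot))$ has the same law as $I(S(\xi,W^0))$.
\end{lemma}
\begin{proof}
Let $\zeta$ be the blow-up time of $a$, with $\zeta=\infty$ if $a$ exists on $[0,T]$. For $\tau<\zeta$
$$
da_k=\big(R_k(a)+i\omega_k(a)a_k\big)\,d\tau+dW^0_k .
$$
Put $\theta_k(\tau)=\int_0^\tau\omega_k(a(t))\,dt$ for $\tau<\zeta$ and $\theta_k(\tau)=0$ for
$\tau\ge\zeta$, and define
$$
v(\tau)=\Phi_{-\theta(\tau)}a(\tau),\qquad\widetilde W_k(\tau)=\int_0^\tau e^{-i\theta_k}\,dW^0_k .
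$$
The integrands are progressively measurable and have modulus one. By L\'evy's theorem $\widetilde W$ is a
Wiener process for the same filtration, with the same law as $W^0$. In particular, it is independent of
$\xi$. On $[0,\zeta)$ the process $v$ is continuous in $h$ and each $\theta_k$ is absolutely continuous.
Since $R$ commutes with rotations, the product rule gives
$$
dv_k=R_k(v)\,d\tau+d\widetilde W_k .
$$
So $v=S(\xi,\widetilde W)$ on $[0,\zeta)$. This curve is bounded and $|a_k|\equiv|v_k|$. Hence
$\zeta=\infty$ and $I(a)=I(S(\xi,\widetilde W))$.
\end{proof}

\subsection{The limit.}
\begin{proposition}\label{p.main}
Let $u^\nu$ be maximal solutions of \eqref{cgl} in $h$ such that $\cD u^\nu(0)\weak\mu$ in $h$ along a
sequence $\nu\to0$. Then $u^\nu$ exists on $[0,T]$ with probability tending to one, and the processes
$a^\nu$ converge in law in $C([0,T];h)$ to a process $a$ with $\cD a(0)=\mu$. Moreover,
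$$
\cD\big(I(u^\nu(\cdot))\big)\weak\cD\big(I(v(\cdot))\big)\quad\text{in}\quad C([0,T];h_I^\rho),
$$
where $v$ solves \eqref{eff} and $\cD v(0)=\mu$.
\end{proposition}
\begin{proof}
The vector $u^\nu(0)$ is independent of $W^\nu$. By Lemma~\ref{l.noise} the data $(u^\nu(0),W^\nu)$ converge
in law in $h\times\cW$ to a pair $(\xi,W^0)$ with independent components and $\cD\xi=\mu$. The law of $a^\nu$
depends only on the law of its data. So by Skorokhod's representation theorem we may assume that the data
converge a.s. By Lemma~\ref{l.gauge}, Proposition~\ref{p.det} applies to almost every realisation, and
$a^\nu\to a$ a.s. It remains to recall that $I(u^\nu)=I(a^\nu)$ and that $I(a)$ has the law of $I(v)$.
\end{proof}

Taking $h=h^r$ and $\mu=\delta_{u_0}$ we obtain Theorem~\ref{tA}\,(ii).

\section{Stationary solutions}\label{s5}
In this section we assume \eqref{sub} and prove Theorem~\ref{tB}.

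\subsection{Uniqueness for the effective equations.}
\begin{lemma}\label{l.uniq}
Equations \eqref{eff} have at most one stationary measure in $h^s$. Such a measure is concentrated on the
set $\{v\in h^r:\ v_k\ne0\ \forall k\}$.
\end{lemma}
\begin{proof}
By \eqref{mode}, $v(\tau)\in h^r$ for $\tau>0$. Since all $b_j$ are non-zero, so are all $Y_k$. Thus the
semimartingale $\Re v_k$ has quadratic variation $Y_k^2\tau$, and by the occupation times formula it spends
zero time at the origin. This proves the second assertion, and we may work in $h^r$.

By the ergodic decomposition it suffices to show that any two ergodic stationary measures $m_1,m_2$
coincide. Let $g$ be a bounded function, Lipschitz for the norm $\|\cdot\|_0$. By Birkhoff's theorem there
are points $\xi^1,\xi^2\in h^r$ such that the time averages of $g$ along $S(\xi^j,W^0)$ converge a.s.\ to
$\int g\,dm_j$. Choose $n$ so that $\vk\la_k\ge K+1$ for $k>n$. Put $v^1=S(\xi^1,W^0)$, and let $v^2$ be the
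maximal solution of
$$
dv^2=R(v^2)\,d\tau+d\widetilde W,\qquad d\widetilde W=dW^0+(K+1)\Pi_n(v^1-v^2)\,d\tau,
$$
with $v^2(0)=\xi^2$. The noise cancels in the equation for $y=v^1-v^2$, and \eqref{mon} gives
$\frac12\frac d{d\tau}\|y\|_0^2\le-\|y\|_0^2$. So
$$
\|y(\tau)\|_0\le e^{-\tau}\|\xi^1-\xi^2\|_0 .
$$
In particular, by \eqref{mode}, $v^2$ is global and equals $S(\xi^2,\widetilde W)$. The drift in
$\widetilde W$ involves finitely many modes, all with $Y_k\ne0$, and its norm in $L_2(0,\infty)$ is bounded by
a constant. By Girsanov's theorem the law of $\widetilde W$ on $[0,\infty)$ is absolutely continuous with
respect to that of $W^0$. So the time averages of $g$ along $v^2$ converge a.s.\ to $\int g\,dm_2$. As
$\|y(\tau)\|_0\to0$, they also converge to $\int g\,dm_1$. Such functions $g$ separate measures, so
$m_1=m_2$.
\end{proof}

If $f_p$ is non-decreasing, then $R$ is monotone, which is the property used in \cite{K13}. The control term
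above lets us cover every smoothing of the monomial.

\subsection{The limit in $h^s$.}\label{s5.2}
\begin{lemma}\label{l.tight}
$\int\|u\|_1^2\,d\mu^\nu\le C$ uniformly in $\nu$.
\end{lemma}
\begin{proof}
We have $tf_p(t)\ge t-1$ and $\alpha+\gr>0$; in the odd case we use Poincar\'e's inequality instead. Hence
$\lan P(u),u\ran\le C-c\|u\|_1^2$ with $c>0$. Summing It\^o's formulas for the actions of $u=u^\nu$, we get
for $X=\|u\|_0^2$
$$
dX=2\big(\lan P(u),u\ran+B_0\big)\,d\tau+2\lan u,dW\ran .
$$
(If $r<1$, the sum of the terms $\vk\la_k\int|u_k|^2d\tau$ is finite because all the other sums converge.)
Now apply It\^o's formula to the bounded concave function $X/(1+\e X)$. The stochastic integral has a bounded
integrand, and the second-order term is non-positive. By stationarity,
$c\,\E(1+\e X)^{-2}\|u\|_1^2\le C+B_0$. Let $\e\to0$.
\end{proof}

Since $s<1$, the measures $\mu^\nu$ are tight in $h^s$. Let $\mu^\nu\weak\mu$ in $h^s$ along a sequence
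$\nu\to0$, and apply Proposition~\ref{p.main} with $h=h^s$.

For a fixed $t\ge0$ the vector $a^\nu(\nu t)=\Phi_{t\Lambda}u^\nu(\nu t)$ has the law
$\Phi_{t\Lambda}\circ\mu^\nu$, and it converges in law to $a(0)$. So $\Phi_{t\Lambda}\circ\mu=\mu$. By
\eqref{weyl} the curve $t\Lambda$, $t\ge0$, is dense in $\T^\infty$. Therefore $\mu$ is rotation invariant.

Let $v$ solve \eqref{eff} with $\cD v(0)=\mu$. By \eqref{rot} each measure $\cD v(\tau)$ is rotation
invariant, and by Proposition~\ref{p.main}
$$
I\circ\cD v(\tau)=\lim I\circ\mu^\nu=I\circ\mu .
$$
A rotation-invariant measure is the law of the vector $(\sqrt{2I_k}\,e^{i\theta_k})_{k\ge1}$, where $\theta$
is uniformly distributed and independent of $I$. So it is determined by the law of its actions, and
$\cD v(\tau)=\mu$ for all $\tau$.

Thus $\mu$ is stationary for \eqref{eff}. By Lemma~\ref{l.uniq} it is the only stationary measure. We denote
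it by $m$. It is concentrated on $h^r$, its angles are a.s.\ well defined, and by rotation invariance
$dm=m_I(dI)\times d\vp$. The limit does not depend on the sequence, so $\mu^\nu\weak m$ in $h^s$ as
$\nu\to0$.

\subsection{The limit in $h^r$.}
To improve the topology we repeat the proof of Proposition~\ref{p.det} in a norm which passes from that of
$h^s$ at $\tau=0$ to that of $h^r$ at $\tau=T$.

\begin{lemma}\label{l.smooth}
In Proposition~\ref{p.det} let $h=h^s$, and assume in addition that $a$ and all $a^\nu$ belong to
$C([0,T];h^r)$. Then $a^\nu(T)\to a(T)$ in $h^r$.
\end{lemma}
\begin{proof}
Put $\gamma=(r-s)/2$ and
$$
J_\tau=(1+\e_\tau A)^{-\gamma},\qquad\e_\tau=\vk(T-\tau)/(2\gamma).
$$
Then $J_T=1$, $\|J_\tau x\|_\rho\le\|x\|_\rho$ and
$\|J_\tau x\|_\rho\le\e_\tau^{-\gamma}\|x\|_{\rho-2\gamma}$ for any $\rho$. Since
$\partial_\tau\log(1+\e_\tau\la)^{-\gamma}\le\vk\la/2$, these diagonal operators satisfy
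\begin{equation}\label{J}
0\le J_\tau e^{-\vk(\tau-t)A}\le e^{-\vk(\tau-t)A/2}J_t,\qquad t\le\tau .
\end{equation}
We claim that, uniformly in $\theta$ and $t<T$,
\begin{equation}\label{Jlip}
\big\|J_t\big(F^\theta(a(t)+y)-F^\theta(a(t))\big)\big\|_{r-2s}\le C\|J_ty\|_r
\quad\text{if}\quad\|J_ty\|_r\le1 .
\end{equation}
Indeed, write $y=y'+y''$, where $y'$ consists of the modes with $\e_t\la_k\le1$. Then
$$
\|y'\|_r\le2^\gamma\|J_ty\|_r,\qquad\|y''\|_s\le(2\e_t)^\gamma\|J_ty\|_r .
$$
The left side of \eqref{Jlip} is at most
$$
\|F^\theta(a+y')-F^\theta(a)\|_r+\e_t^{-\gamma}\|F^\theta(a+y)-F^\theta(a+y')\|_{-s}.
$$
By the cases (a) and (b) of \eqref{lip} this is at most $C(\|y'\|_r+\e_t^{-\gamma}\|y''\|_s)$, which proves
\eqref{Jlip}.

Now apply $J_\tau$ to \eqref{y}. The first term is bounded in $h^r$ by $C\|\xi^\nu-\xi\|_s$, due to
\eqref{J} with $t=0$. The second tends to zero in $C([0,T];h^r)$, by Lemma~\ref{l.weyl} with $h=h^r$. The third
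is estimated by \eqref{J}, \eqref{heat} and \eqref{Jlip}. We find that the continuous function
$\chi(\tau)=\|J_\tau y(\tau)\|_r$ satisfies \eqref{gron} with $\sigma=2s$ as long as $\chi\le1$. As before,
$\sup\chi\to0$. In particular, $\|y(T)\|_r=\chi(T)\to0$.
\end{proof}

Take any sequence $\nu\to0$ and use the representation from the proof of Proposition~\ref{p.main}, with
$h=h^s$ and $\mu=m$. The processes $a^\nu$ are a.s.\ continuous in $h^r$ by assumption. So is $a$, by
Lemma~\ref{l.gauge} with $h=h^r$, since $m(h^r)=1$. By Lemma~\ref{l.smooth}, $a^\nu(T)\to a(T)$ in $h^r$ a.s.
Hence the laws of $a^\nu(T)$ are tight in $h^r$. The vector $u^\nu(T)$ is a rotation of $a^\nu(T)$, and the
union of all rotations of a compact set is compact. So the sequence $\mu^\nu$ is tight in $h^r$ as well, and
$\mu^\nu\weak m$ in $h^r$.

Proposition~\ref{p.main} with $h=h^r$ now gives the convergence of the processes $I(u^\nu(\cdot))$.
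Theorem~\ref{tB} is proved.\qed

\section{The case of zero viscosity}\label{s6}
For $h=h^r$ we have $\sigma=0$, and Sections~\ref{s2}--\ref{s4} do not use that $\vk>0$. So Theorem~\ref{tA}
holds for $\vk=0$ as well.

Theorem~\ref{tB} extends to the non-viscous equation treated in the last section of \cite{K13}. This is the
odd case with $r=1$, $\vk=\alpha=0$, $\gr>0$, $f_p\equiv1$ and $f_q(t)=t^q$ for an integer $q$. The effective
equations are now $dv_k=-\gr v_k\,d\tau+Y_k\,d\beta_k$. Their unique stationary measure $m$ is Gaussian, and
$\int|v_k|^2dm=Y_k^2/\gr$. Consider the energy
$$
\cE(u)=\frac12\|u\|_1^2+\frac{\nu\gi}{2q+2}\int|u|^{2q+2}dx .
$$
Apply It\^o's formula to $\cE(\Pi_nu^\nu)$ and let $n\to\infty$. The drift of $\cE(u^\nu)$ equals
$$
-\gr\|u\|_1^2+B_1+\nu\gi\int\Big((q+1)|u|^{2q}\sum_jb_j^2e_j^2-\gr|u|^{2q+2}\Big)dx ,
$$
and the last integral is bounded above by a constant. As in Lemma~\ref{l.tight}, we get
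$$
\int\|u\|_1^2\,d\mu^\nu\le B_1/\gr+C\nu=\int\|v\|_1^2\,dm+C\nu .
$$
So the measures $\mu^\nu$ are tight in $h^{3/4}$. Since $3/4>d/2$, this space falls under case (a), and the
argument of Section~\ref{s5.2} shows that $\mu^\nu\weak m$ in $h^{3/4}$. Fatou's lemma for the first $n$ modes
and the last inequality give
$$
\limsup_{\nu\to0}\int\|u-\Pi_nu\|_1^2\,d\mu^\nu\le\gr^{-1}\sum_{k>n}\la_kY_k^2 .
$$
The right side tends to zero as $n\to\infty$. Therefore $\mu^\nu\weak m$ in $h^1$, and the convergence of the
actions follows from Proposition~\ref{p.main}.

\end{document}
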